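\documentclass{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Adv}{\mathsf{A}}
\newcommand{\Rec}{\mathsf{R}}
\newcommand{\Upd}{\mathsf{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
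\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Vanishing viscosity for droplet evolution]{Vanishing viscosity and energy balance for rate independent droplet evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldman, Kim and Po\v{z}\'{a}r introduced obstacle solutions for a one-phase model of droplet motion with contact angle hysteresis, and asked how they relate to balanced viscosity solutions. We answer this question in every dimension and without star-shapedness, so that the droplet may merge, break up and jump. First, every obstacle solution satisfies an exact energy balance: all dissipation beyond dry friction takes place at the jump times. The proof rests on a Hadamard formula for families of singular free boundaries. Second, for a Lipschitz initial wet set and all but countably many amplitudes of the forcing, the obstacle solution is the vanishing viscosity limit of the dynamic contact angle flow and of viscous minimizing movements. The limit does not depend on the velocity law, and the dissipated energy converges. The main tool here is a comparison principle which is valid across jumps.
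\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine the slow driving limit of a model of droplet motion with contact angle hysteresis, and we account for all of the energy which is lost in that limit.

A contact line on a real surface is held by a force resembling dry friction. When the droplet is driven slowly the contact line mostly sticks or creeps. Occasionally, as when two drops touch, the nearby equilibria cease to exist and it moves rapidly to a distant one. A rate independent model sees this event as a jump, and needs a rule for when the jump occurs and where it lands.

We work with the model of Feldman, Kim and Po\v{z}\'{a}r \cite{FKPi,FKP}. Let $d\geq 2$, let $K\subset\R^d$ be the closure of a nonempty bounded open set with $C^2$ boundary, and let $U=\R^d\setminus K$. The droplet is the graph of a function $u(t)\geq0$, which is held at the height $F(t)$ on $K$. Its wet set is $\Omega(u(t))=\{u(t)>0\}$. Fix friction coefficients $\mu_+>0$ and $\mu_-\in(0,1)$, and put $q_\pm=(1\pm\mu_\pm)^{1/2}$. The local laws of the model are the \emph{local stability condition}
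\begin{equation}\label{e.stability}
\Delta u(t)=0\ \hbox{ in }\Omega(u(t))\cap U,\qquad q_-\leq|\grad u(t)|\leq q_+\ \hbox{ on }\partial\Omega(u(t)),
\end{equation}
and, with $V_\nn$ the outward normal velocity, the \emph{dynamic slope condition}
\begin{equation}\label{e.dynamic}
|\grad u(t)|=q_\pm\quad\hbox{where}\quad\pm V_\nn>0 .
\end{equation}
As in \cite{FKP} we suppose that, for some finite set $Z$,
\begin{equation}\label{e.forcing}
F:[0,T]\to(0,\infty)\hbox{ is Lipschitz, and monotone on each interval of }[0,T]\setminus Z.
\end{equation}

A \emph{state of height $f>0$} is a continuous, compactly supported $z\geq0$ which equals $f$ on $K$ and is harmonic in $\Omega(z)\cap U$. It is \emph{stable} if it solves \eqref{e.stability} in the viscosity sense. Let $z$ be a stable state. If $f$ is at least the height of $z$, let $\Adv_fz$ be the smallest supersolution of \eqref{e.stability} which lies above $z$ and equals $f$ on $K$. If $f$ is at most the height of $z$, let $\Rec_fz$ be the largest subsolution which lies below $z$ and equals $f$ on $K$. We write $\Upd_fz$ for whichever is defined. It is again a stable state; see Lemma \ref{l.extremal}.

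\begin{definition}[\cite{FKP}]\label{d.obstacle}
Let $u_0$ be a stable state, with wet set $\Omega_0$. The \emph{obstacle solution} $u=u_F$ driven by $F$ is given by $u(0)=\Upd_{F(0)}u_0$ and
\[u(t)=\Upd_{F(t)}u(s)\quad\hbox{whenever $s<t$ and $(s,t)\cap Z=\emptyset$.}\]
\end{definition}

If $u_0$ has height $F(0)$ then $u(0)=u_0$. Obstacle solutions are piecewise monotone in time. Hence $u(t)$ and $\Omega(t)=\Omega(u(t))$ have one-sided limits, in $H^1$ and in measure respectively, and they are continuous outside a countable set $S$ of \emph{jump times}.

Definition \ref{d.obstacle} postulates a jump rule by means of the order structure. The mechanics of the model, on the other hand, is expressed by the energy and the dissipation distance
\[\cJ(u)=\int|\grad u|^2\,dx+|\Omega(u)|,\qquad\Diss(\Omega,\Omega')=\mu_+|\Omega'\setminus\Omega|+\mu_-|\Omega\setminus\Omega'|.\]
Global minimization of $\cJ+\Diss$ leads to the energy solutions of \cite{AD,FKPi,CF}, which can jump through energy barriers. The accepted way to derive a physical jump rule is to add a small viscous friction and then remove it. This is the origin of the balanced viscosity solutions of Mielke, Rossi and Savar\'e \cite{MRS1,MRS2}. Both \cite{FKP} and \cite{FKPi} ask whether obstacle solutions are connected with this notion, and whether they carry an energetic notion of jump dissipation. The characterization and convergence results of \cite{FKP} assume strongly star-shaped data, for which there are no jumps.

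Our first result concerns the energy. Let $P(t)=\int_{\partial U}\partial_\nn u(t)$ be the pressure, and let $\Var(u;[s,t])$ be the total variation of $\Omega(\cdot)$ with respect to $\Diss$. The energy lost at a jump in excess of dry friction is
\[\cD(\tau)=\lim_{t\uparrow\tau}\cJ(u(t))-\lim_{t\downarrow\tau}\cJ(u(t))-\Diss(\Omega(\tau-),\Omega(\tau))-\Diss(\Omega(\tau),\Omega(\tau+)).\]

\begin{theorem}[see Section \ref{s.energy}]\label{t.energy}
Let $u$ be any obstacle solution. For all $s<t$ in $[0,T]\setminus S$,
\begin{equation}\label{e.balance}
\cJ(u(t))+\Var(u;[s,t])+\sum_{\tau\in S\cap(s,t)}\cD(\tau)=\cJ(u(s))+\int_s^t2\dot FP\,dt'.
\end{equation}
Each $\cD(\tau)$ is nonnegative. For $\tau\notin Z$, with the upper signs if $F$ is increasing and the lower signs if it is decreasing,
\begin{equation}\label{e.jump}
\cD(\tau)=\pm\Big(\int|\grad u(\tau+)-\grad u(\tau-)|^2\,dx-q_\pm^2\,|\Omega(\tau+)\triangle\Omega(\tau-)|\Big).
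\end{equation}
\end{theorem}

No regularity of $\Omega_0$ is assumed. The point of \eqref{e.balance} is that singularities of the contact line, and accumulations of small jumps, produce no diffuse loss of energy.

Our second result derives Definition \ref{d.obstacle} from viscous dynamics. We consider two \emph{viscous approximations} starting from $\Omega_0$; precise definitions are in Section \ref{s.viscous}. The first is the dynamic contact angle flow
\begin{equation}\label{e.flow}
\Delta v=0\ \hbox{ in }\Omega(v)\cap U,\qquad v=F(t)\ \hbox{ on }K,\qquad \ep V_\nn=g(|\grad v|)\ \hbox{ on }\partial\Omega(v),
\end{equation}
with $\ep\to0$. Here $g:[0,\infty)\to\R$ is any continuous function which is negative on $[0,q_-)$, zero on $[q_-,q_+]$ and positive on $(q_+,\infty)$. The second is the viscous minimizing movements scheme with time step $\delta$, in which $\Omega^k$ minimizes
\begin{equation}\label{e.scheme}
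F(k\delta)^2\capa(\Omega)+|\Omega|+\Diss(\Omega^{k-1},\Omega)+\frac\ep\delta\int_{\Omega\triangle\Omega^{k-1}}\dist(x,\partial\Omega^{k-1})\,dx,
\end{equation}
with $\ep\to0$ and $\delta/\ep\to0$. Here $\capa(\Omega)$ is the capacity of $K$ relative to $\Omega$.

\begin{theorem}[see Sections \ref{s.comparison} and \ref{s.viscous}]\label{t.viscosity}
Suppose that $\Omega_0$ is a Lipschitz open set and that $F$ satisfies \eqref{e.forcing}. There is a countable set $\Lambda\subset(0,\infty)$, depending only on $K,\mu_\pm,u_0$ and $F$, with the following properties. Let $\lambda\notin\Lambda$, let $u=u_{\lambda F}$, and let $v_n$ be any sequence of viscous approximations driven by $\lambda F$.
\begin{enumerate}[label=(\roman*)]
\item For every $t\in(0,T)\setminus(S\cup Z)$ we have $v_n(t)\to u(t)$ uniformly. The wet sets converge in measure, and the energies converge to $\cJ(u(t))$.
\item For the scheme \eqref{e.scheme}, the energy dissipated between two such times $s<t$ converges to $\Var(u;[s,t])+\sum_{\tau\in S\cap(s,t)}\cD(\tau)$. Every weak limit of the viscous part of the dissipation, as a measure on $(0,T)$, is concentrated on $S$.
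\end{enumerate}
If $F$ is strictly monotone, $u_0$ has height $F(0)$, and $\lambda u_0$ is stable for all $\lambda$ near $1$, then $1\notin\Lambda$.
\end{theorem}

Thus the whole sequence converges, although the viscous problems may have several solutions, and the limit is independent of $g$. Exceptional amplitudes do occur: the forcing may turn around exactly at the threshold of a jump, see Section \ref{s.spot}. For those amplitudes Theorem \ref{t.comparison} still traps every limit between the obstacle solutions of slightly smaller and slightly larger amplitude.

A balanced viscosity solution is locally stable, dissipates only by dry friction outside its jumps, and loses at each jump the energy of the viscous transition. Theorems \ref{t.energy} and \ref{t.viscosity} show that the obstacle solution has these properties and is the only evolution selected by vanishing viscosity. This is the sense in which we answer the question of \cite{FKP}. We identify the jump cost directly, and do not represent it by a Finsler distance as in \cite{MRS1,MRS2}.

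The same comparison principle extends the uniqueness theorem of \cite{FKP} to Lipschitz data which are not star-shaped. If $1\notin\Lambda$, then a solution of \eqref{e.stability} and \eqref{e.dynamic} which does not jump is the obstacle solution; see Corollary \ref{c.local}.

The abstract theory of \cite{MRS2} does not apply here. It requires a Banach space structure and a chain rule, and it gives convergence along subsequences. Courte and Dondl \cite{CD} identified a vanishing viscosity limit with a Perron solution for a scalar rate independent ODE. The closest result for free boundaries is due to Abedin, Feldman and Stinson \cite{AFS}. For a fixed smooth strict barrier, they obtain Perron's extremal solutions as long time limits of monotone parabolic flows, and they prove inner variational and one-sided minimality properties. In our setting the obstacles are produced by the evolution, they need not be smooth, and the contact line remains pinned on them. Flows and schemes like \eqref{e.flow} and \eqref{e.scheme}, with fixed $\ep$, were studied in \cite{CL,GlK,GrK}; the distance penalty comes from \cite{ATW}.

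The proof of Theorem \ref{t.energy} uses an exact identity which expresses the change of capacity as an integral over a thin layer at the contact line. In an advancing phase a gradient bound then suffices. In a receding phase we show that the contact line is flat as it crosses almost any given point. For this we need the dry set to contain large balls at all scales, and we prove that by a Heintze--Karcher argument.

The difficulty in Theorem \ref{t.viscosity} is that pinned contact lines coincide, so that solutions with ordered forcing are not separated. In \cite{FKP} they are separated by a dilation. We use instead a diffeomorphism at distance $r$ from the identity. This does not preserve the equation, but a two-point maximum principle shows that the error is $O(r^2)$. Such an error is invisible in slopes measured at scale $r$.

\subsection{Open questions}

The viscous metric behind \eqref{e.scheme} is the $L^2$ norm of the normal velocity, whose geodesic distance degenerates. We do not know a Finsler formula for the jump cost which would characterize obstacle solutions with no reference to approximations.

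Both theorems use the order structure of Dirichlet forcing, and our arguments do not cover a prescribed volume. We also leave open the extension to the full capillary energy.

\subsection{Notations and conventions}

\begin{enumerate}[label=$\vartriangleright$]
\item A continuous $v\geq0$ is a \emph{$q$-subsolution at} $x\in\partial\Omega(v)$ if $|\grad\varphi(x)|\geq q$ for every smooth $\varphi$ with $\Delta\varphi(x)<0$ which touches $v$ from above in $\ov{\Omega(v)}$ at $x$. It is a \emph{$q$-supersolution at $x$} if $|\grad\varphi(x)|\leq q$ for every smooth $\varphi$ with $\Delta\varphi(x)>0$ which touches $v$ from below at $x$.
\item A $q$-subsolution (supersolution) in a set has this property at each free boundary point of the set, and is subharmonic (superharmonic) in $\Omega(v)\cap U$ there. A \emph{$q$-solution} is both. The subsolutions of \eqref{e.stability} are the $q_-$-subsolutions, and its supersolutions are the $q_+$-supersolutions.
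\item For a bounded smooth open set $O\supset K$, the potential $h_O$ equals $1$ on $K$, is harmonic in $O\setminus K$ and vanishes outside $O$. For a compact set $E\supset K$ and a bounded open set $W\supset K$ we put $h_E=\inf_{O\supset E}h_O$ and $h_W=\sup_{O\Subset W}h_O$. Then $\capa(W)=\int|\grad h_W|^2$. A state of height $f$ satisfies $fh_{\Omega(z)}=z\leq fh_{\ov{\Omega(z)}}$, and each component of $\Omega(z)$ meets $K$.
\item In each argument the heights lie in a fixed compact subinterval of $(0,\infty)$. Constants $C,c$ may depend on this interval and on $d,K,\mu_\pm,\Omega_0$.
\end{enumerate}

\section{Motivating examples}

This section is not used in the proofs.

\subsection{Smooth evolutions}
For a smooth family of states Hadamard's formula reads
\begin{equation}\label{e.hadamard}
F^2\frac{d}{dt}\capa(\Omega(t))=-\int_{\partial\Omega(t)}|\grad u|^2V_\nn .
\end{equation}
Together with \eqref{e.dynamic} this gives \eqref{e.balance} with no jump terms. For an obstacle solution the capacity is only known to be piecewise monotone. Its derivative could have a Cantor part, or a part generated on the singular set of the contact line. Neither would be seen by the right side of \eqref{e.hadamard}.

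\subsection{Collapse of a dry spot}\label{s.spot}
Let $d=2$ and $K=\{1\leq|x|\leq2\}$, and look only at the unit disc. The state with dry set $\ov B_\rho$ has slope $F/(\rho\log(1/\rho))$. Start from a stable state with $\rho>1/\mathrm e$ and increase $F$. The dry spot eventually shrinks, and it reaches $\rho=1/\mathrm e$ when $F=q_+/\mathrm e$. For larger $F$ no radial supersolution has a dry spot, so the obstacle solution jumps to the constant $F$. By \eqref{e.jump} this jump dissipates $\cD=\pi q_+^2/\mathrm e^2>0$.

Now suppose that $F$ rises exactly to $q_+/\mathrm e$ and then decreases. For $\lambda\leq1$ the solution $u_{\lambda F}$ keeps a dry spot of radius at least $1/\mathrm e$ at all times. For $\lambda>1$ the spot disappears and never returns. An arbitrarily small error in the forcing therefore changes all of the later evolution, and $1\in\Lambda$.

\section{Bernoulli obstacle problems}\label{s.bernoulli}

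In this section we collect the properties of $\Adv_f$ and $\Rec_f$, and then study the geometry of a receding contact line.

\subsection{Testing with balls}
The radial harmonic function which vanishes with unit slope on $\partial B_\rho$ has absolute value
\[\Gamma(\rho,R)=\Big|\int_\rho^R(\rho/s)^{d-1}ds\Big|\]
on $\partial B_R$. Note that $\Gamma(\rho,(1\pm\sigma)\rho)=\sigma\rho(1+O(\sigma))$.

\begin{lemma}\label{l.ball}
Let $v\geq0$ be continuous.
\begin{enumerate}[label=(\roman*)]
\item Let $\rho<R$. Suppose that $v$ is subharmonic in $B_R(a)$, vanishes in $B_\rho(a)$, and is a $q$-subsolution at a point of $\partial\Omega(v)\cap\partial B_\rho(a)$. Then $\sup_{B_R(a)}v\geq q\Gamma(\rho,R)$.
\item Let $R<\rho$. Suppose that $v$ is superharmonic in $B_\rho(b)$ and vanishes at $x\in\partial B_\rho(b)$. If $x\in\partial\Omega(v)$, suppose also that $v$ is a $q$-supersolution at $x$. Then $\inf_{B_R(b)}v\leq q\Gamma(\rho,R)$.
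\end{enumerate}
\end{lemma}

\begin{proof}
Compare $v$, in the annulus between the two spheres, with the radial harmonic function which vanishes at radius $\rho$ and equals the supremum (infimum) at radius $R$. A small perturbation of this function is an admissible test function.
\end{proof}

We will also use that slope conditions are \emph{inherited}. If $v\leq w$ and $x\in\partial\Omega(v)\cap\partial\Omega(w)$, then $w$ is a $q$-subsolution at $x$ if $v$ is, and $v$ is a $q$-supersolution at $x$ if $w$ is.

By Lemma \ref{l.lipschitz}, the states which are $q_+$-supersolutions are uniformly Lipschitz, and their wet sets contain a fixed neighborhood $K+B_{a_0}$ of $K$. Fix $R_0$ so large that $\ov\Omega_0\subset B_{R_0}$ and that, for all heights $f$ under consideration, the supersolution
\begin{equation}\label{e.radial}
\min\{f,q_+\Gamma(R_0,|x|)\}\one_{B_{R_0}}
\end{equation}
equals $f$ on $K$. The wet sets of obstacle solutions then stay in $B_{R_0}$.

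\subsection{Extremal solutions and one-sided minimality}

\begin{lemma}\label{l.minimizer}
Let $O\supset K$ be a bounded open set such that $h_O$ is continuous. Let $N$ be a Borel set and let $f,q>0$. The functional
\[\int|\grad w|^2\,dx+q^2|\Omega(w)\setminus N|\]
has a minimizer among $w\in H^1_0(O)$ with $w=f$ on $K$. Each minimizer is a state. It is harmonic in $(O\cap\operatorname{int}N)\setminus K$, a $q$-supersolution in $O$, and a $q$-subsolution outside $\ov N$.
\end{lemma}

\begin{proof}
Existence follows by the direct method. A minimizer is subharmonic in $U$, so $0\leq w\leq fh_O$, and $w$ vanishes continuously on $\partial O$. Competitors below $w$ are admissible everywhere in $U$, and all local competitors are admissible in $O\setminus K$. The assertions now follow from Lemma \ref{l.AC} with $Q=q^2\one_{\R^d\setminus N}$.
\end{proof}

The hypothesis on $O$ holds for the wet set of a state, and for sets with an exterior ball at each boundary point. In the next lemma we deduce one-sided minimality from extremality by a constrained minimization, as is done in \cite{AFS}.

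\begin{lemma}\label{l.extremal}
Let $z$ be a stable state with $\Omega(z)\subset B_{R_0}$. Then $u=\Upd_fz$ exists and is a stable state. With $q=q_+$ for $\Adv_f$ and $q=q_-$ for $\Rec_f$,
\begin{equation}\label{e.onesided}
f^2\capa(\Omega(u))+q^2|\Omega(u)|\leq f^2\capa(\Omega(z))+q^2|\Omega(z)|.
\end{equation}
If $u=\Rec_fz$, then $u$ is a $q_-$-solution in $\Omega(z)\setminus K$. Moreover, if $u^B$ is its harmonic replacement in a ball $B\subset\Omega(z)\setminus K$, then
\begin{equation}\label{e.outward}
\int_B|\grad(u-u^B)|^2\,dx\leq q_-^2\,|B\setminus\ov{\Omega(u)}|.
\end{equation}
\end{lemma}

\begin{proof}
Consider first $\Adv_f$. Given a competitor, take its minimum $v$ with \eqref{e.radial} and replace $v$ by $fh_{\Omega(v)}$. The result is a smaller competitor which is a state. These states are uniformly Lipschitz, and any two lie above a third. Their infimum $u$ is therefore a uniform limit, a state, and a supersolution.

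Apply Lemma \ref{l.minimizer} with $O=\Omega(u)$, $N=\Omega(z)$ and $q=q_+$. By the maximum principle $z\leq w\leq u$. The minimizer is a $q_+$-supersolution in $O$, and it inherits this property from $u$ on $\partial O$. Hence $w=u$. Testing with $fh_{\Omega(z)}$ gives \eqref{e.onesided}. Also $u$ is a $q_+$-subsolution outside $\ov{\Omega(z)}$, and it inherits the $q_-$-subsolution property from $z$ elsewhere. So $u$ is stable.

For $\Rec_f$, let $v$ be a competitor, or let $v=0$. Apply Lemma \ref{l.minimizer} with $O=\Omega(z)$, $N=\ov{\Omega(v)}$ and $q=q_-$. Then $v\leq w\leq z$. By inheritance $w$ is a $q_-$-subsolution and a $q_+$-supersolution everywhere. So competitors exist, and each lies below a stable one. The maximum of two competitors is a competitor. Thus their supremum $u$ is an increasing uniform limit of stable states, and it is a stable state.

Now take $v=u$ in this construction. Maximality forces $w=u$, so $u$ is a $q_-$-solution in $O\setminus K$. Testing with $fh_{\Omega(z)}$ and with $u^B$ gives \eqref{e.onesided} and \eqref{e.outward}.
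\end{proof}

\begin{remark}\label{r.monotone}
By the maximum principle, the constraints $v\geq z$ and $v\leq z$ in the definitions of $\Adv_f$ and $\Rec_f$ are equivalent to $\Omega(v)\supset\Omega(z)$ and $\Omega(v)\subset\Omega(z)$. Supersolutions may be multiplied by constants below $1$, and subsolutions by constants above $1$. Hence $\Omega(\Adv_fz)$ and $\Omega(\Rec_fz)$ depend only on $f$ and $\Omega(z)$, and they are nondecreasing in both. It follows that Definition \ref{d.obstacle} is consistent, that $\Omega(t)$ has the same monotonicity as $F$, and that $\Omega(u_{\lambda F}(t))$ is nondecreasing in $\lambda$.
\end{remark}

\subsection{Flatness next to a dry ball}
The following is a viscosity version of the one-sided flatness lemma of Alt and Caffarelli \cite{AC}. Non-degeneracy is not assumed.

\begin{lemma}\label{l.flat}
Given $L,q,\eta>0$ there is $s_0\in(0,\frac14)$ with the following property. Let $v$ be an $L$-Lipschitz $q$-solution in $B_1$ which vanishes in $B_1\cap B_1(-e)$, where $|e|=1$. Suppose that $\Omega(v)$ meets $B_{s_0}$. Then in $B_{2s_0}$ the set $\Omega(v)$ is smooth, $v$ is smooth up to its boundary, and $|\grad v-qe|\leq\eta$ in $\Omega(v)$.
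\end{lemma}

\begin{proof}
Let $v_n$ satisfy the hypotheses with $s_n\to0$, and put $w_n(x)=s_n^{-1/2}v_n(s_n^{1/2}x)$. Along a subsequence $w_n\to w$ locally uniformly. The limit is subharmonic and vanishes on $\{x\cdot e\leq0\}$. By Lemma \ref{l.gradient} it is $q$-Lipschitz, so $w\leq q(x\cdot e)_+$.

If equality fails somewhere, Hopf's lemma gives $q'<q$ such that $w\leq q'(x\cdot e)_+$ near $0$. For each $\rho>0$ we have $\dist(-\rho e,\Omega(w_n))\to\rho$. So for small $\rho$, Lemma \ref{l.ball} gives in the limit
\[q\Gamma(\rho,(1+\sigma)\rho)\leq\sup_{B_{(1+\sigma)\rho}(-\rho e)}w\leq q'\sigma\rho .\]
This is false for small $\sigma$. Thus $w=q(x\cdot e)_+$, and
\[q(x\cdot e-o(1))_+\leq w_n\leq q(x\cdot e+o(1))_+\quad\hbox{in }B_1 .\]
Such flat solutions have free boundaries which are $C^{1,\alpha}$ graphs in $B_{1/2}$, and they are $C^{1,\alpha}$ up to the free boundary, with uniform estimates \cite{C2,DS}. They are then smooth by \cite{KN}. Hence $\sup_{\Omega(w_n)\cap B_{1/4}}|\grad w_n-qe|\to0$, and the conclusion holds for large $n$.
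\end{proof}

\subsection{Dry balls at every scale}
To use Lemma \ref{l.flat} we must find dry balls. For largest subsolutions in the plane there is a non-degeneracy estimate of Orcan-Ekmekci \cite{OE}, but its proof does not extend to $d\geq3$; see \cite{AFS}. We prove what we need from \eqref{e.outward}. The argument combines a $P$-function, in the spirit of \cite{PP}, with the volume estimate of Heintze and Karcher \cite{HK}.

\begin{proposition}\label{p.dry}
Let $u$ be an $L$-Lipschitz $q_-$-solution in $B_2$ which satisfies \eqref{e.outward} for all balls $B\subset B_2$, and let $0\in\partial\Omega(u)$. Then some $x\in B_1$ has $\dist(x,\Omega(u))\geq c(d,L/q_-)>0$.
\end{proposition}

\begin{proof}
Normalize $q_-=1$. Let $D$ be the complement of $\ov{\Omega(u)}$, let $\varrho=\dist(\cdot,\Omega(u))$, and let $\nu=\Delta u$. Since $u=0$ on the support of $\nu$, \eqref{e.outward} says that
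\begin{equation}\label{e.gain}
\int_Bu^B\,d\nu\leq|D\cap B|.
\end{equation}
Call $y\in\partial\Omega(u)$ \emph{exposed} if a ball in $D$ touches it. By Lemma \ref{l.flat} the free boundary is smooth near such a point, and $\nu$ is surface measure there. Let $\nn$ be the normal pointing into $\Omega(u)$, and let $\kappa=\operatorname{div}\nn$.

\emph{Step 1: a curvature bound.} Let $y$ be exposed, and let $u$ be a solution in a neighborhood of $\ov B_R(y)$. Suppose that $k\in\R$ and $\alpha,\beta,\eta>0$ satisfy
\begin{equation}\label{e.Pcond}
ku+\beta u^2\leq1-\alpha\ \hbox{ in }B_R(y),\qquad\eta R^2\geq L,\qquad\beta\alpha^2>d\eta .
\end{equation}
We claim that $\kappa(y)\geq k$. In $\Omega(u)\cap B_R(y)$ consider
\[\Psi=|\grad u|-1+ku+\beta u^2-\eta|x-y|^2 .\]
We have $\Psi\leq0$ on $\partial B_R(y)$, and $\limsup\Psi\leq0$ on $\partial\Omega(u)$ by Lemma \ref{l.gradient}. Where $\Psi>0$ we have $|\grad u|>\alpha$, and so $\Delta\Psi\geq2\beta\alpha^2-2d\eta>0$. Thus $\Psi\leq0=\Psi(y)$. It follows that $0\geq\partial_\nn\Psi(y)=u_{\nn\nn}(y)+k=k-\kappa(y)$.

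\emph{Step 2: a volume bound.} Each $x\in D$ has the form $y-\varrho(x)\nn(y)$, where the nearest point $y$ is exposed. The Jacobian of $(y,t)\mapsto y-t\nn(y)$ at such a point is a product of $d-1$ nonnegative factors with mean $1-t\kappa/(d-1)$. Suppose that $\varrho\leq2$ in $B_r$ and that $u$ is a solution in $B_{r+3}$. The area formula and the arithmetic-geometric mean inequality give
\begin{equation}\label{e.HK}
|D\cap B_r|\leq\int_{\{y\in B_{r+2}\ \mathrm{exposed}\}}\int_0^2\Big(1-\frac{t\kappa(y)}{d-1}\Big)_+^{d-1}dt\,d\nu(y).
\end{equation}

\emph{Step 3: blow-up.} Suppose that the proposition fails, so that there are solutions with $\sup_{B_1}\varrho\leq c_n\to0$. Let $R_n=1/(8c_n)$. The set $D$ meets $B_{1/2}$, since otherwise $u$ would be harmonic there by \eqref{e.outward}. Start at a point of $D\cap B_{1/2}$. Whenever possible, move from the current point $x$ to a point of $B_{R_n\varrho(x)}(x)$ at which $\varrho>2\varrho(x)$. This process stops, after a total displacement of at most $2R_nc_n=\frac14$.

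Rescale around the last point. We obtain $L$-Lipschitz solutions $u_n$ in $B_{R_n}$ which satisfy \eqref{e.gain}, with $\varrho_n(0)=1$ and $\varrho_n\leq2$. Pass to a locally uniform limit $v$, and write $\nu=\Delta v$ from now on. Then $v(0)=0$, and $\sup_{B_2}v\geq\Gamma(1,2)$ by Lemma \ref{l.ball}. So $\nu\neq0$. The Lipschitz bound gives $\nu(B_r)\leq Cr^{d-1}$.

\emph{Step 4: $v$ is bounded.} Condition \eqref{e.Pcond} holds with $R=\alpha=1$, $\eta=L$, $\beta=2dL$ and $k=-\beta L$. So $\kappa\geq-C$ for the $u_n$. Passing to the limit in \eqref{e.gain} and \eqref{e.HK}, we get $\int_{B_r}v^{B_r}d\nu\leq C\nu(\ov B_{r+2})$. By Harnack's inequality, for large $r$,
\[\nu(B_{r/2})\sup_{B_{r/2}}v\leq C\nu(B_{2r}).\]
The growth bound on $\nu$ implies that $\nu(B_{2r})\leq4^d\nu(B_{r/2})$ along a sequence $r\to\infty$. Hence $M=\sup v$ is finite.

\emph{Step 5: the contradiction.} Fix $\alpha>0$ so small that $\vartheta=\frac{d-1}d\frac{1+\alpha}{1-2\alpha}\in(0,1)$, and let $M'=(1+\alpha)M$. Choose
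\[k=(1-2\alpha)/M',\qquad\beta=\alpha/M'^2,\qquad\eta=\beta\alpha^2/(2d),\qquad R=(L/\eta)^{1/2}.\]
For fixed $r$ and large $n$ we have $u_n\leq M'$ in $B_{r+2+R}$, so \eqref{e.Pcond} holds at the exposed points of $B_{r+2}$. The inner integral in \eqref{e.HK} is then at most $(d-1)/(dk)=\vartheta M$. In the limit,
\[\int_{B_r}v^{B_r}\,d\nu\leq\vartheta M\nu(\ov B_{r+2})\quad\hbox{for all }r.\]
The function $M-v^{B_r}$ is nonnegative and harmonic in $B_r$, and it lies below $M-v$. By Harnack's inequality its supremum over $B_{(1-\sigma)r}$ tends to $0$ as $r\to\infty$, for each fixed $\sigma>0$. Therefore
\[\nu(B_{(1-\sigma)r})\leq\tfrac{1+\vartheta}2\,\nu(B_{(1+\sigma)r})\quad\hbox{for all large }r.\]
For small $\sigma$ this contradicts $\nu\neq0$ and $\nu(B_r)\leq Cr^{d-1}$.
\end{proof}

\section{The energy balance}\label{s.energy}

In this section we prove Theorem \ref{t.energy}. Let $u$ be an obstacle solution, and put
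\[h(t)=u(t)/F(t),\qquad\cC(t)=\capa(\Omega(t)),\qquad\cV(t)=|\Omega(t)|.\]
Then $\cJ(u)=F^2\cC+\cV$ and $P=F\cC$. Let $h\leq h'$ be two of the functions $h(t)$, with capacities $\cC,\cC'$, and let $\nu,\nu'$ be their Laplacians in $U$. The measure $\nu$ has mass $\cC$ and is supported in $\{h=0\}$. Both $h$ and $h'$ vanish on the support of $\nu'$. Testing $\nu$ and $\nu'$ with $h'-h$ gives
\begin{equation}\label{e.increment}
\cC-\cC'=\int h'\,d\nu=\int|\grad(h'-h)|^2\,dx\geq c\|h'-h\|_\infty^{d+2}.
\end{equation}
The inequality follows from Poincar\'e's inequality and the Lipschitz bound. In particular $S$ is the set of discontinuities of $(\cC,\cV)$.

\subsection{Points crossed by the contact line}
Let $I=[t_0,t_1]$ be an interval on which $F$ is monotone. Let $\Sigma(I)$ be the set of points $x$ such that
\[\inf\{\dist(x,\partial\Omega(t)):\ t\in I,\ x\in\Omega(t)\}=0 .\]
For such $x$, the times in $I$ at which $x$ is wet form an interval. One endpoint $\tau(x)$ does not belong to this interval, and $\dist(x,\partial\Omega(t))\to0$ as $t\to\tau(x)$ from the wet side.

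\begin{lemma}\label{l.crossing}
Suppose that $F$ is nonincreasing on $I$. For almost every $x\in\Sigma(I)$ and every $\eta>0$ there is a unit vector $e$ such that $|\grad u(t,x)-q_-e|\leq\eta$ for all $t<\tau(x)$ close to $\tau(x)$.
\end{lemma}

\begin{proof}
Fix $\eta<q_-/2$, and let $N$ be the set of points of $\Sigma(I)$ at which the conclusion fails for this $\eta$. Let $x_0\in N$, and let $r$ be so small that $B_{10r}(x_0)\subset\Omega(t_0)\setminus K$. By Lemma \ref{l.extremal}, every $u(t)$ with $t\in I$ is a $q_-$-solution satisfying \eqref{e.outward} in this ball.

Choose $t^*\in I$ such that $\partial\Omega(t^*)$ meets $B_r(x_0)$. By Proposition \ref{p.dry} there is a ball of radius $cr$ which is dry at time $t^*$ and touches $\partial\Omega(t^*)$ at a point $y\in B_{3r}(x_0)$. This ball stays dry for $t\in[t^*,t_1]$. So Lemma \ref{l.flat} applies, with the same vector $e$, to each such $u(t)$ whose wet set meets $B=B_{s_0cr}(y)$. Consequently $N$ is disjoint from $\Omega(t^*)\cap B$.

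Since $\partial_eu(t^*)\geq q_-/2$ in $\Omega(t^*)\cap B$ and $u(t^*)$ is Lipschitz, this set contains a ball of radius $c'r$, with $c'$ independent of $r$. Thus $N$ has outer density $1$ at none of its points. By Lebesgue's density theorem it is a null set.
\end{proof}

\subsection{A Hadamard formula}
We write $|d\cC|_c$ and $|d\cV|_c$ for the non-atomic parts of the variation measures of $\cC$ and $\cV$. They include the Cantor parts.

\begin{proposition}\label{p.hadamard}
On an open interval where $F$ is monotone we have $F^2|d\cC|_c=q^2|d\cV|_c$. Here $q=q_+$ if $F$ is nondecreasing and $q=q_-$ if $F$ is nonincreasing.
\end{proposition}

\begin{proof}
By \eqref{e.onesided}, for $s<t$ in the closure of the interval,
\begin{equation}\label{e.ineq}
F(t)^2(\cC(t)-\cC(s))+q^2(\cV(t)-\cV(s))\leq0 .
\end{equation}
Summing over fine partitions gives $q_+^2|d\cV|\leq F^2|d\cC|$ in the advancing case, and $F^2|d\cC|\leq q_-^2|d\cV|$ in the receding case. Since $F$ is continuous, it remains to show that for each compact subinterval $I$ with endpoints outside $S$,
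\begin{equation}\label{e.goal}
\begin{aligned}
(\min\nolimits_IF)^2\,|d\cC|_c(I)&\leq q_+^2\,|d\cV|(I)&&\hbox{in the advancing case,}\\
(\max\nolimits_IF)^2\,|d\cC|_c(I)&\geq q_-^2\,|d\cV|_c(I)&&\hbox{in the receding case.}
\end{aligned}
\end{equation}

\emph{Step 1: the layer identity.} Fix a sequence of partitions $\pi$ of $I$ by points outside $S$, with mesh $|\pi|\to0$. For one such partition, list the corresponding functions $h(t)$ in increasing order as $h_0\leq\dots\leq h_m$. Let $\nu_i$ be their Laplacians and $\cC_i$ their capacities. For $\rho>0$ let
\[\chi(s)=(1-s/\rho)_+,\qquad\beta(s)=\int_0^s\chi,\qquad\chi_i=\chi(h_i).\]
Test $\nu_i+\nu_{i+1}$ with $\beta(h_{i+1})-\beta(h_i)$, which vanishes on $K$ and on the support of $\nu_{i+1}$. This gives
\begin{align*}
\int\beta(h_{i+1})\,d\nu_i&=-\int(\chi_{i+1}\grad h_{i+1}-\chi_i\grad h_i)\cdot(\grad h_i+\grad h_{i+1})\,dx\\
&=\int\chi_i|\grad h_i|^2-\chi_{i+1}|\grad h_{i+1}|^2+(\chi_i-\chi_{i+1})\grad h_i\cdot\grad h_{i+1}\,dx .
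\end{align*}
The first two terms telescope, and so
\begin{equation}\label{e.layer}
\sum_i\int\beta(h_{i+1})\,d\nu_i=b_\rho+\int\Theta\,dx,\qquad\Theta=\sum_i(\chi_i-\chi_{i+1})\grad h_i\cdot\grad h_{i+1}.
\end{equation}
The term $b_\rho$ does not depend on $\pi$. It tends to $0$ with $\rho$, since $|b_\rho|\leq C|\{0<h_0<\rho\}|+C|\{0<h_m<\rho\}|$. In what follows, ``in the limit'' means that first $|\pi|\to0$ and then $\rho\to0$.

\emph{Step 2: the left side of \eqref{e.layer} tends to $|d\cC|_c(I)$.} Put $\alpha_i=\cC_i-\cC_{i+1}$. We have $s(1-\frac s{2\rho})\leq\beta(s)\leq\min\{s,\rho\}$, and $h_{i+1}=h_{i+1}-h_i$ on the support of $\nu_i$. So \eqref{e.increment} gives
\[\alpha_i\big(1-C\rho^{-1}\alpha_i^{1/(d+2)}\big)_+\leq\int\beta(h_{i+1})\,d\nu_i\leq\min\{\alpha_i,C\rho\}.\]
The sum of the upper bounds is at most $|d\cC|_c(I)+\sum_{\tau\in S\cap I}\min\{|d\cC|(\{\tau\}),C\rho\}$, and the last series tends to $0$ with $\rho$. For the lower bound fix $\eta>0$. At most $C/\eta$ intervals have $\alpha_i>\eta$, and their total $|d\cC|_c$ measure tends to $0$ with $|\pi|$. Hence the lower limit as $|\pi|\to0$ is at least $(1-C\rho^{-1}\eta^{1/(d+2)})|d\cC|_c(I)$. Now let $\eta\to0$.

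\emph{Step 3: the pointwise limit of $\Theta$.} The weights $\chi_i-\chi_{i+1}$ are nonnegative and have sum at most $1$, so $|\Theta|\leq C$. A weight is nonzero only if $h_i(x)<\rho$. After discarding a null set we may assume that $\grad h_i(x)=0$ whenever $h_i(x)=0$, for all of our partitions.

If $x\in U\setminus\Sigma(I)$, then a fixed ball around $x$ is wet whenever $x$ is. By the gradient estimate for positive harmonic functions, $|\grad h_i(x)|\leq C_xh_i(x)$. Thus $|\Theta(x)|\leq C_x\rho$. Also $\Theta=0$ on $K$.

Let $x\in\Sigma(I)$. For small $\rho$ the weights have sum $1$. The weight of the one index with $h_i(x)=0<h_{i+1}(x)$ tends to $0$ with $|\pi|$. All other nonzero weights involve only wet times, and these tend to $\tau(x)$ in the limit. In the advancing case Lemma \ref{l.gradient} therefore gives $\limsup\Theta(x)\leq(q_+/\min_IF)^2$. In the receding case Lemma \ref{l.crossing} gives $\liminf\Theta(x)\geq(q_-/\max_IF)^2$ for almost every $x\in\Sigma(I)$.

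\emph{Step 4: conclusion.} By Fatou's lemma, \eqref{e.goal} will follow from
\[|d\cV|_c(I)\leq|\Sigma(I)|\leq|d\cV|(I).\]
Each point $x$ of $\Omega(h_m)\setminus\Omega(h_0)$ has a time $\tau(x)$ at which it changes between wet and dry. The measure $|d\cV|$ on $I$ is the image of Lebesgue measure under this map. This proves the second inequality.

For the first, it is enough to show that $\tau(x)\in S$ when such a point $x$ is not in $\Sigma(I)$. Let $B\subset U$ be a ball around $x$ which is wet whenever $x$ is, and let $h_*$ be the infimum of $h(t)$ over these times. If $h_*(x)>0$, then $h$ jumps at $\tau(x)$. If $h_*(x)=0$, then $h_*=0$ in $B$ by Harnack's inequality. In this case all of $B$ changes between wet and dry at time $\tau(x)$, and $\cV$ jumps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.energy}]
On an interval of monotonicity the measure associated with $\Var(u;\cdot)$ is $\pm\mu_\pm\,d\cV$. Since $\cJ(u)=F^2\cC+\cV$ and $P=F\cC$, on that interval we have
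\[d\cJ(u)+d\Var-2\dot FP\,dt=F^2\,d\cC+q_\pm^2\,d\cV .\]
The measures $d\cC$ and $d\cV$ have opposite signs, so the right side is purely atomic by Proposition \ref{p.hadamard}. As $Z$ is finite, the left side is purely atomic on $(0,T)$. Its atom at $\tau$ is $-\cD(\tau)$ by definition, and this proves \eqref{e.balance}. Applying \eqref{e.ineq} on both sides of $\tau$ shows that $\cD(\tau)\geq0$. Formula \eqref{e.jump} follows from \eqref{e.increment}.
\end{proof}

\section{Local laws: a comparison principle across jumps}\label{s.comparison}

From now on $\Omega_0$ is Lipschitz. In this section we isolate three properties of viscous approximations and show that they force convergence to the obstacle solution. We argue with evolving sets and their half-relaxed limits, following the general approach of \cite{BP,BS}.

\subsection{Definitions and main result}

\begin{definition}\label{d.qs}
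Let $F:[0,T]\to(0,\infty)$ be continuous. Suppose that we are given heights $F_n\to F$ uniformly, and sets $K\subset W_n(t)\subset E_n(t)$ with $W_n(t)$ open and $E_n(t)$ compact. Suppose that $W_n(0)=\Omega_0$ and $E_n(0)=\ov\Omega_0$. We call this a \emph{quasi-static sequence driven by $F$} if the following hold.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} (\emph{No instantaneous jumps}) For each $\eta>0$ and all large $n$ there is $\tau_n>0$ such that, whenever $t\leq t'\leq t+\tau_n$,
\[E_n(t')\subset E_n(t)+B_\eta,\qquad\hbox{and}\qquad A+B_\eta\subset W_n(t)\ \Rightarrow\ A\subset W_n(t').\]
Here $A\supset K$ is any compact set all of whose components meet $K$.
\item\label{Q2} (\emph{Dry balls}) Let $0<\rho_0\leq\rho_1<R$, $H>0$ and $t_*\geq0$ satisfy one of
\begin{align*}
&\rho_0=\rho_1\ \hbox{ and }\ H<q_+\Gamma(\rho_0,R)&&\hbox{(pinning),}\\
&t_*>0\ \hbox{ and }\ H<q_-\Gamma(\cdot,R)\hbox{ on }[\rho_0,\rho_1]&&\hbox{(depinning).}
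\end{align*}
Then the following holds for all large $n$, uniformly in $a,t_1,t_2$. If $\ov B_R(a)\subset U$, $t_2\geq t_1+t_*$, and $F_nh_{E_n}\leq H$ on $[t_1,t_2]\times\ov B_R(a)$, then
\[B_{\rho_0}(a)\cap E_n(t_1)=\emptyset\ \Rightarrow\ B_{\rho_1}(a)\cap E_n(t_2)=\emptyset .\]
\item\label{Q3} (\emph{Wet balls}) Let $0<R<\rho_0\leq\rho_1$, $H>0$ and $t_*\geq0$ satisfy one of
\begin{align*}
&\rho_0=\rho_1\ \hbox{ and }\ H>q_-\Gamma(\rho_0,R)&&\hbox{(pinning),}\\
&t_*>0\ \hbox{ and }\ H>q_+\Gamma(\cdot,R)\hbox{ on }[\rho_0,\rho_1]&&\hbox{(depinning).}
\end{align*}
Then the following holds for all large $n$, uniformly in $b,t_1,t_2$. If $\ov B_{2\rho_1}(b)\subset U$, $t_2\geq t_1+t_*$, and $F_nh_{W_n}\geq H$ on $[t_1,t_2]\times\ov B_R(b)$, then
\[B_{\rho_0}(b)\subset W_n(t_1)\ \Rightarrow\ B_{\rho_1}(b)\subset W_n(t_2).\]
\end{enumerate}
\end{definition}

Patch together large multiples of the inward directions of the Lipschitz charts of $\partial\Omega_0$ by a partition of unity. This gives a smooth vector field $X$ such that, for small $r>0$, the diffeomorphism $\Phi=\Phi_r=\mathrm{id}+rX$ satisfies $\Phi(\ov\Omega_0)+B_r\subset\Omega_0$. After decreasing $a_0$ we may assume that $X$ is supported in $B_{R_0}\setminus(K+B_{a_0})$. For $E$ compact and $W$ open define
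\[\gap(E,W)=\dist(\Phi(E),\R^d\setminus W).\]
Thus $\gap(\ov\Omega_0,\Omega_0)\geq r$. This is the only use of the regularity of $\Omega_0$.

\begin{theorem}\label{t.comparison}
Consider a quasi-static sequence driven by $F$. Let $G$ satisfy \eqref{e.forcing}, and let $t\in(0,T]$. For each sufficiently small $r$ and all large $n$,
\begin{align*}
\gap\big(E_n(t),\Omega(u_G(t))\big)&\geq r/2&&\hbox{if $G>F$ on $[0,T]$,}\\
\gap\big(\ov{\Omega(u_G(t))},W_n(t)\big)&\geq r/2&&\hbox{if $G<F$ on $[0,T]$.}
\end{align*}
Moreover, for large $n$ we have $K+B_{a_0}\subset W_n(s)\subset E_n(s)\subset B_{R_0}$ for all $s\in[0,T]$.
\end{theorem}

\subsection{A two-point maximum principle}
We call $(E,W)$ an \emph{admissible pair} if $E$ is compact with $K\subset E\subset\ov B_{R_0}$, and $W$ is bounded and open with $K+B_{a_0}\subset W$. The use of a map which is conformal at one point in the next proof is taken from Caffarelli's sup-convolutions over balls of variable radius \cite{C1}.

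\begin{lemma}\label{l.twopoint}
For each $\gamma\in(0,1)$ there are $r_0,C_\gamma>0$ such that the following holds for $r\leq r_0$. If $(E,W)$ is admissible and $\gap(E,W)\geq\ell$, where $\ell\in[r/4,r]$, then
\[h_E(x)\leq(1+\gamma)h_W(y)+C_\gamma r^2\quad\hbox{whenever }|y-\Phi(x)|<\ell .\]
\end{lemma}

\begin{proof}
Let $r/5\leq\ell'<\ell$. Choose smooth open sets with $E\subset O\subset B_{R_0+1}$ and $K+B_{a_0/2}\subset O'\Subset W$, such that $\gap(\ov O,O')>\ell'$. Put $v=h_O$ and $w=h_{O'}$. Let $\eta=Mr^2/\gamma$, with $M$ to be chosen. It suffices to show that
\[\Psi(x,y)=v(x)+\tfrac\gamma2v(x)^2-(1+\gamma)w(y)+\eta|x|^2\leq\eta(R_0+1)^2\]
for $x\in\ov O$ and $|y-\Phi(x)|\leq\ell'$. Let $(x_0,y_0)$ be a maximum point. The bound is clear if $v(x_0)=0$. It also holds if $x_0\in K$ or $y_0\in K$. Indeed, then $\dist(y_0,K)\leq r$, so $w(y_0)\geq1-Cr$. We show that the remaining case, in which $v$ and $w$ are harmonic near $x_0$ and $y_0$, cannot occur.

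We first construct a smooth map $y(x)$ near $x_0$, with $y(x_0)=y_0$ and $|y(x)-\Phi(x)|\leq\ell'$, such that
\[A=Dy(x_0)\hbox{ is a multiple of a rotation},\qquad|A-I|+|\Delta y(x_0)|\leq Cr .\]
If $|y_0-\Phi(x_0)|<\ell'$ we take a translation. Otherwise write $y_0=\Phi(x_0)+\ell'e$. Choose a multiple $A$ of a rotation with $A^Te=D\Phi(x_0)^Te$ and $|A-I|\leq Cr$. The matrix $N=A-D\Phi(x_0)$ has norm at most $Cr$, and its range is orthogonal to $e$. Set
\[y(x)=\Phi(x)+N(x-x_0)+\big(\ell'^2-|N(x-x_0)|^2\big)^{1/2}e .\]
Then $|y(x)-\Phi(x)|=\ell'$ and $Dy(x_0)=A$. Also $\Delta y(x_0)=\Delta\Phi(x_0)-\operatorname{tr}(N^TN)e/\ell'=O(r)$.

The function $\Psi(x,y(x))$ has a local maximum at $x_0$. Let $p=(1+\gamma)\grad w(y_0)$. The first order condition is $A^Tp=(1+\gamma v)\grad v+2\eta x_0$, and so $|p|\leq C(|\grad v|+\eta)$. Since $A$ is conformal and $w$ is harmonic, $\Delta(w\circ y)=\grad w\cdot\Delta y$ at $x_0$. The second order condition therefore gives
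\[\gamma|\grad v|^2+2d\eta\leq Cr|p|\leq\gamma|\grad v|^2+Cr^2/\gamma+Cr\eta .\]
This is impossible if $M$ is large and $r$ is small.
\end{proof}

Next we convert this estimate into an ordering of slopes. Given a small $\sigma>0$, put
\[\rho=\sigma^2r,\qquad R_+=(1+\sigma)\rho,\qquad R_-=(1-\sigma-30\sigma^2)\rho,\]
and define
\[s^+(E,a)=\frac{\sup_{\ov B_{R_+}(a)}h_E}{\Gamma(\rho,R_+)},\qquad s^-(W,b)=\frac{\inf_{\ov B_{R_-}(b)}h_W}{\Gamma(\rho,R_-)}.\]

\begin{lemma}\label{l.slopes}
For each $\gamma\in(0,1)$ there are $\sigma,r_0\in(0,\frac1{100})$ such that the following holds for $r\leq r_0$. Suppose that $\ell=|\Phi(x_0)-y_0|\in[r/3,r]$. Then there are points $a,b$ with $|a-x_0|=|b-y_0|=\rho$ and
\begin{equation}\label{e.balls}
\Phi(B_\rho(a))\subset B_\ell(y_0),\qquad B_\rho(b)\subset B_\ell(\Phi(x_0)),
\end{equation}
which have the following property. If $(E,W)$ is admissible, $\gap(E,W)\geq\ell-\sigma^4r$, and $|a'-a|,|b'-b|\leq\sigma^4r$, then
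\begin{equation}\label{e.slopes}
s^+(E,a')\leq(1+\gamma)s^-(W,b')+\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi(x_0)=y_0+\ell e$. Let $e'=e+O(r)$ be the unit vector in the direction of $D\Phi(x_0)^Te$. Take $a=x_0-\rho e'$ and $b=y_0+\rho e$. The second inclusion in \eqref{e.balls} is clear. If $x_0+\xi\in B_\rho(a)$ then $|\xi|^2<-2\rho\,e'\cdot\xi$. Hence
\[|\Phi(x_0+\xi)-y_0|^2\leq\ell^2+2\ell|D\Phi(x_0)^Te|\,e'\cdot\xi+2|\xi|^2<\ell^2,\]
which is the first inclusion.

Let $x\in\ov B_{R_+}(a')$ and $y\in\ov B_{R_-}(b')$. Then $\Phi(x)-y=\ell e+(x-x_0)-(y-y_0)+O(r^2)$, while
\[(x-x_0)\cdot e\leq\sigma\rho+\sigma^4r+O(r^2),\qquad(y-y_0)\cdot e\geq\sigma\rho+29\sigma^4r .\]
So the component of $\Phi(x)-y$ along $e$ lies between $r/4$ and $\ell-28\sigma^4r+O(r^2)$. The orthogonal component has length at most $3\rho$, and adds at most $18\sigma^4r$ to the norm. Thus $|\Phi(x)-y|<\ell-\sigma^4r$ for small $r$. Apply Lemma \ref{l.twopoint} with $\gamma/2$ and divide by $\Gamma(\rho,R_+)$. Since $\Gamma(\rho,R_\pm)=\sigma^3r(1+O(\sigma))$, we obtain \eqref{e.slopes} by choosing first $\sigma$ and then $r_0$ small.
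\end{proof}

In each application there will be two heights $f'<f''$ and a threshold $q\in\{q_-,q_+\}$. We always choose $\gamma$ so that
\begin{equation}\label{e.gamma}
(1+\gamma)\frac q{f''}+\gamma<\frac q{f'},
\end{equation}
and ``$r$ is small'' includes the condition $r\leq r_0(\gamma)$. The point $y_0$ will lie outside $K+B_{a_0}$, so all of the small balls will lie in $U$.

\subsection{Pinning and relaxation}
In the next two lemmas $z$ is a stable state with $\Omega(z)\subset B_{R_0}$, and we fix a quasi-static sequence driven by $F$. In part (b) of each lemma we assume that $W_n(t)\subset B_{R_0}$ for all $t$ and all large $n$. The first lemma says that a stable state of a different height cannot be crossed.

\begin{lemma}\label{l.pinning}
Let $z$ have height $f$, let $I=[t_1,t_2]$, let $r$ be small, and let $\ell\in[r/2,r]$. The following hold for large $n$.
\begin{enumerate}[label=(\alph*)]
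\item If $f>\max_IF$ and $\gap(E_n(t),\Omega(z))\geq\ell$ for $t=t_1$, then the same is true for all $t\in I$.
\item If $f<\min_IF$ and $\gap(\ov{\Omega(z)},W_n(t))\geq\ell$ for $t=t_1$, then the same is true for all $t\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $f'<f$ such that $F_n\leq f'$ on $I$ for large $n$, and use \eqref{e.gamma} with $f''=f$ and $q=q_+$. Suppose that the gap is at least $\ell$ at a time $t'\in I$. By \ref{Q1} with $\eta=\sigma^4r/2$, it is at least $\ell-\sigma^4r$ on $I'=I\cap[t',t'+\tau_n]$. By induction it is enough to show that it is at least $\ell$ on $I'$.

Suppose that at some $t''\in I'$ the gap equals $\ell'<\ell$. It is attained at points $x_0\in E_n(t'')$ and $y_0\in\partial\Omega(z)$. Let $a,b$ be given by Lemma \ref{l.slopes}. The ball $B_\rho(b)$ lies in $\Omega(z)$ and touches its boundary at $y_0$. So $s^-(\Omega(z),b)\leq q_+/f$ by Lemma \ref{l.ball}.

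Since $\ell'<\ell$, the closed ball $\ov B_\rho(a)$ is disjoint from $E_n(t')$. Move $a$ slightly toward $x_0$. We get a ball $B_\rho(a')$ which is still disjoint from $E_n(t')$ and which contains $x_0$. By \eqref{e.slopes} and \eqref{e.gamma}, on $I'\times\ov B_{R_+}(a')$ we have
\[F_nh_{E_n}\leq H:=f'\big((1+\gamma)q_+/f+\gamma\big)\Gamma(\rho,R_+)<q_+\Gamma(\rho,R_+).\]
The numbers $\rho,R_+,H$ do not depend on $n$ or on the points. So the pinning case of \ref{Q2} gives $x_0\notin E_n(t'')$, a contradiction.

(b) Choose $f''>f$ such that $F_n\geq f''$ on $I$ for large $n$, and use \eqref{e.gamma} with $f'=f$ and $q=q_-$. Let $E=\ov{\Omega(z)}$. Each component of $A=\Phi(E)+\ov B_{\ell-\sigma^4r}$ meets $K$, so \ref{Q1} again keeps the gap at least $\ell-\sigma^4r$ on $I'$.

Suppose that a gap $\ell'<\ell$ is attained at $x_0\in E$ and $y_0\notin W_n(t'')$. The ball $B_\rho(a)$ is disjoint from $E$ and touches it at $x_0$, so $s^+(E,a)\geq q_-/f$. Also $\ov B_\rho(b)\subset W_n(t')$. Hence there is $b'$ close to $b$ with $y_0\in B_\rho(b')\subset W_n(t')$. On $I'\times\ov B_{R_-}(b')$ we have
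\[F_nh_{W_n}\geq f''\,\frac{q_-/f-\gamma}{1+\gamma}\,\Gamma(\rho,R_-)>q_-\Gamma(\rho,R_-).\]
The pinning case of \ref{Q3} gives $y_0\in W_n(t'')$, a contradiction.
\end{proof}

The second lemma says that the approximations follow the obstacle solution, even when it jumps.

\begin{lemma}\label{l.relax}
Let $t\in(0,T]$, let $r$ be small, and let $r/2\leq\ell'<\ell\leq r$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $F(t)<f$, that $z$ has height at least $f$, and that $\gap(E_n(s),\Omega(z))\geq\ell$ for $s$ near $t$ and $n$ large. Then $\gap(E_n(t),\Omega(\Rec_fz))\geq\ell'$ for large $n$.
\item Suppose that $F(t)>f$, that $z$ has height at most $f$, and that $\gap(\ov{\Omega(z)},W_n(s))\geq\ell$ for $s$ near $t$ and $n$ large. Then $\gap(\ov{\Omega(\Adv_fz)},W_n(t))\geq\ell'$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define the half-relaxed limit
\[E=\bigcap_m\ov{\bigcup\{E_n(s):n\geq m,\ |s-t|\leq1/m\}} .\]
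Then $\gap(E,\Omega(z))\geq\ell$. Every neighborhood of $E$ contains $E_n(s)$ for $n$ large and $s$ near $t$. We claim that
\begin{equation}\label{e.Esub}
s^+(E,a)\geq q_-/F(t)\quad\hbox{if }\dist(a,E)=\rho\hbox{ and }\ov B_{R_+}(a)\subset U.
\end{equation}
If not, by compactness there are a smooth open set $O\supset E$ and a number $H<q_-\Gamma(\rho,R_+)$ such that $F(t)h_O<H$ on $\ov B_{R_+}(a)$. Choose $\eta>0$ with $H<q_-\Gamma(\cdot,R_+)$ on $[\rho-\eta,\rho+\eta]$. For $n$ large and $s$ near $t$, the ball $B_{\rho-\eta}(a)$ is disjoint from $E_n(s)$, and $F_n(s)h_{E_n(s)}\leq H$ on $\ov B_{R_+}(a)$. Apply the depinning case of \ref{Q2}, starting at a fixed time slightly before $t$. It shows that $B_{\rho+\eta}(a)$ is disjoint from $E$. This contradiction proves \eqref{e.Esub}.

Let $N=\Phi(E)+\ov B_{\ell'}$, a compact subset of $\Omega(z)$. Let $w$ be the minimizer of Lemma \ref{l.minimizer} for this $N$, with $O=\Omega(z)$, height $f$ and $q=q_-$. Then $w\leq z$. So $w$ is a $q_+$-supersolution by inheritance, and $K+B_{a_0}\subset\Omega(w)$. Put $W=\Omega(w)\cup\operatorname{int}N$. The function $w$ is harmonic in $W\setminus K$, so $fh_W\leq w$. Also $\gap(E,W)\geq\ell'$.

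Suppose that this gap equals $\ell'$, and is attained at $x_0\in E$ and $y_0\in\partial W$. Then $y_0\in N\subset O$ and $w(y_0)=0$. Let $a,b$ be given by Lemma \ref{l.slopes}. By \eqref{e.Esub} and Lemma \ref{l.ball},
\[s^+(E,a)\geq q_-/F(t),\qquad s^-(W,b)\leq q_-/f .\]
This contradicts \eqref{e.slopes} and \eqref{e.gamma}. Hence $N\subset W$. In particular $w>0$ on $\partial N$, and so $w>0$ on $N$ by the minimum principle.

It follows that $w$ is a $q_-$-subsolution at all of its free boundary points. Therefore $w\leq\Rec_fz$ and $N\subset\Omega(\Rec_fz)$. This means that $\gap(E,\Omega(\Rec_fz))>\ell'$, and (a) follows.

(b) Define
\[W=\bigcup_m\operatorname{int}\bigcap\{W_n(s):n\geq m,\ |s-t|\leq1/m\}.\]
Then $\gap(\ov{\Omega(z)},W)\geq\ell$. Every compact subset of $W$ lies in $W_n(s)$ for $n$ large and $s$ near $t$. Repeat the proof of \eqref{e.Esub} with a smooth set $O\Subset W$ and the depinning case of \ref{Q3}. This gives
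\begin{equation}\label{e.Wsuper}
s^-(W,b)\leq q_+/F(t)\quad\hbox{if }\dist(b,\R^d\setminus W)=\rho\hbox{ and }\ov B_{3\rho}(b)\subset U .
\end{equation}
The open set $O=\{x:\dist(\Phi(x),\R^d\setminus W)>\ell'\}$ contains $\ov{\Omega(z)}$ and has an exterior ball at each boundary point. Let $w$ be the minimizer of Lemma \ref{l.minimizer} for this $O$, with $N=\Omega(z)$, height $f$ and $q=q_+$. Then $w\geq z$. The set $E=\ov{\Omega(w)}$ satisfies $\gap(E,W)\geq\ell'$.

Suppose that equality is attained at $x_0\in E$ and $y_0\in\partial W$. Then $x_0\in\partial O$, so $x_0$ is a free boundary point of $w$ outside $\ov N$. By Lemma \ref{l.ball} and \eqref{e.Wsuper},
\[s^+(E,a)\geq q_+/f,\qquad s^-(W,b)\leq q_+/F(t).\]
This again contradicts \eqref{e.slopes} and \eqref{e.gamma}. Hence $E\subset O$, and $w$ is a $q_+$-supersolution everywhere. So $\Adv_fz\leq w$, and $\gap(\ov{\Omega(\Adv_fz)},W)>\ell'$.
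\end{proof}

\begin{proof}[Proof of Theorem \ref{t.comparison}]
Let $G>F$. Choose $0=t_0<\dots<t_m=t$ so that on each $I_j=[t_j,t_{j+1}]$ the function $G$ is monotone and $\min_{I_j}G>\max_{I_j}F$. Put $z_j=u_G(t_j)$. Only finitely many pairs of heights will occur, so $r$ can be taken small enough for all of them. Fix $r>\ell_0>\dots>\ell_m>r/2$. We show by induction that
\begin{equation}\label{e.induction}
\gap(E_n(t_j),\Omega(z_j))\geq\ell_j\quad\hbox{for large }n.
\end{equation}

If $G(0)$ is at least the height of $u_0$, then $\Omega(z_0)\supset\Omega_0$, and the case $j=0$ holds by the choice of $X$. Otherwise, apply Lemma \ref{l.pinning}(a) to $u_0$ on $I_0$. Then apply Lemma \ref{l.relax}(a) with $f=G(0)$ at an interior time of $I_0$. This gives the case $j=0$ after we replace $t_0$ by that time, keeping the same $z_0$.

Assume \eqref{e.induction} for $j$. By Lemma \ref{l.pinning}(a), $\gap(E_n(s),\Omega(z_j))\geq\ell_j$ for $s\in I_j$, and also for $s\leq T$ slightly larger than $t_{j+1}$. If $G$ is nondecreasing on $I_j$, then $\Omega(z_j)\subset\Omega(z_{j+1})$. If $G$ is nonincreasing, then $z_{j+1}=\Rec_{G(t_{j+1})}z_j$, and Lemma \ref{l.relax}(a) applies. In both cases we obtain \eqref{e.induction} for $j+1$.

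With $t=T$ and a constant $G>F$, the intervals on which Lemma \ref{l.pinning} was used cover $[0,T]$. So $E_n(s)\subset B_{R_0}$ for all $s$ and all large $n$. We may now use parts (b) of the two lemmas. The same induction, with the roles of increasing and decreasing intervals exchanged, proves the estimate for $G<F$ and the inclusion $K+B_{a_0}\subset W_n(s)$.
\end{proof}

\subsection{Convergence}
Let $F$ satisfy \eqref{e.forcing}, and write $\Omega^\lambda(t)=\Omega(u_{\lambda F}(t))$. The function
\[m(\lambda,t)=|\Omega^\lambda(t)|-\capa(\Omega^\lambda(t))\]
is nondecreasing in $\lambda$ by Remark \ref{r.monotone}. We define $\Lambda$ to be the set of $\lambda$ for which
\[\{t:\ m(\cdot,t)\hbox{ is continuous at }\lambda\}\]
is not dense in $[0,T]$. Each such $\lambda$ is a discontinuity of $m(\cdot,t)$ for some rational $t$, so $\Lambda$ is countable.

\begin{corollary}\label{c.convergence}
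Let $\lambda\notin\Lambda$, $u=u_{\lambda F}$ and $t\in(0,T)\setminus(S\cup Z)$. For every quasi-static sequence driven by $\lambda F$, the potentials $h_{E_n(t)}$ and $h_{W_n(t)}$ converge uniformly to $h_{\Omega(t)}$. The sets $E_n(t)$ and $W_n(t)$ converge in measure to $\Omega(t)$, and $\capa(W_n(t))\to\capa(\Omega(t))$.
\end{corollary}

\begin{proof}
Choose $t'<t<t''$ close to $t$ such that $m(\cdot,t')$ and $m(\cdot,t'')$ are continuous at $\lambda$. The function $m(\cdot,t)$ lies between these two, and $m(\lambda,\cdot)$ is continuous at $t$. Hence $m(\cdot,t)$ is continuous at $\lambda$.

Let $\lambda^-<\lambda<\lambda^+$ and $\Omega^\pm=\Omega^{\lambda^\pm}(t)$. These sets are nested. So as $\lambda^\pm\to\lambda$ they converge to $\Omega(t)$ in measure, and their capacities converge. By the argument for \eqref{e.increment} their potentials converge uniformly.

For small $r$ and large $n$, Theorem \ref{t.comparison} and Lemma \ref{l.twopoint} give
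\begin{gather*}
\Phi(\Omega^-)\subset W_n(t)\subset E_n(t)\subset\Phi^{-1}(\Omega^+),\\
h_{E_n(t)}\leq(1+\gamma)h_{\Omega^+}\circ\Phi+C_\gamma r^2,\qquad h_{\Omega^-}\leq(1+\gamma)h_{W_n(t)}\circ\Phi+C_\gamma r^2 .
\end{gather*}
The map $\Phi$ fixes $K$, and changes capacities by a factor $1+O(r)$. Composition with $\Phi_r^{\pm1}$ tends strongly to the identity in $L^1$. Now let $n\to\infty$, $r\to0$, $\gamma\to0$ and $\lambda^\pm\to\lambda$, in this order.
\end{proof}

As a first application we treat the local laws themselves. In \cite{FKP} condition \eqref{e.dynamic} is interpreted as follows, for continuous $v$ and $x_0\in\partial\Omega(v(t_0))$. Consider a backward cone $\{|x-x_0|\leq c(t_0-t)\}$, for $t<t_0$ near $t_0$. If it is dry, then $|\grad\varphi(x_0)|\geq q_+$ whenever $\varphi$ touches $v(t_0)$ from above in $\ov{\Omega(v(t_0))}$ at $x_0$. If it is wet, then $|\grad\varphi(x_0)|\leq q_-$ whenever $\varphi$ touches $v(t_0)$ from below at $x_0$.

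\begin{corollary}\label{c.local}
Let $v(t)$ be stable states of height $F(t)$ which satisfy \eqref{e.dynamic} in this sense, with $v(0)=u_0$. Suppose that $v$ is continuous, and that $\ov{\Omega(v(t))}$ and $\{v(t)=0\}$ are continuous in the Hausdorff distance. If $1\notin\Lambda$, then $v=u_F$.
\end{corollary}

\begin{proof}
We check that the constant sequence $W_n=\Omega(v)$, $E_n=\ov{\Omega(v)}$ is quasi-static. Property \ref{Q1} follows from uniform continuity.

For pinning, consider the closed balls of radius $\rho_0-\eta-\eta(t-t_1)$, with $\eta$ small. At a first contact with the free boundary a backward cone is dry, in the case \ref{Q2}, or wet, in the case \ref{Q3}. The radial test function of Lemma \ref{l.ball} then contradicts \eqref{e.dynamic}. Letting $\eta\to0$ proves pinning. For depinning, we now know that the ball of radius $\rho_0$ is still dry (wet) at time $t_2$. By stability and Lemma \ref{l.ball}, the distance from its center to the free boundary cannot lie in $[\rho_0,\rho_1]$.

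Corollary \ref{c.convergence} gives $v(t)=u_F(t)$ for a dense set of times. So $v(t)=u_F(t-)$ for every $t>0$. Since $v(t)$ is stable, extremality and monotonicity give $u_F(t)=v(t)$.
\end{proof}

\section{Comparison properties of the viscous approximations}\label{s.viscous}

It remains to show that \eqref{e.flow} and \eqref{e.scheme} generate quasi-static sequences. In this section $F$ denotes the forcing of the approximations.

\subsection{The dynamic contact angle flow}
We use the definition of viscosity solutions by comparison with classical strict barriers, and we allow discontinuous solutions; compare \cite{Kim,GlK}. Let $D\subset U$ be bounded and open. A \emph{barrier} on $[t_1,t_2]\times\ov D$ is a continuous $\varphi\geq0$ which is harmonic in $x$ where it is positive. Its free boundary is required to be a smooth family of closed hypersurfaces in $D$, up to which $\varphi$ is smooth with $\grad\varphi\neq0$. It is an \emph{upper} barrier if $\ep V_\nn>g(|\grad\varphi|)$ on the free boundary, and a \emph{lower} barrier if $\ep V_\nn<g(|\grad\varphi|)$.

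\begin{definition}\label{d.flow}
Let $v:[0,T]\times\R^d\to[0,\infty)$ be bounded and compactly supported, with semicontinuous envelopes $v_*\leq v^*$. Let $E(t)$ be the time slices of its support, and let $W(t)=\{v_*(t)>0\}$. We say that $v$ is a \emph{viscosity solution of \eqref{e.flow}} starting from $\Omega_0$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $E(0)=\ov\Omega_0$, $W(0)=\Omega_0$, and $v^*=v_*=F$ on $K$.
\item $v^*(t)$ is subharmonic in $U$, and $v_*(t)$ is superharmonic in $W(t)\cap U$.
\item For an upper barrier, the inequality $v^*<\varphi$ on $\operatorname{supp}v$ holds in the whole cylinder if it holds on the parabolic boundary. For a lower barrier, the same is true of the inequality $\varphi<v_*$ on $\operatorname{supp}\varphi$.
\end{enumerate}
\end{definition}

By (i) and (ii), $Fh_W\leq v_*\leq v^*\leq Fh_E$. We define the energy of $v(t)$ to be $F(t)^2\capa(W(t))+|W(t)|$, which equals $\cJ(v(t))$ if $v$ is continuous.

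\begin{lemma}\label{l.flow}
Viscosity solutions $v_n$ of \eqref{e.flow} with $\ep_n\to0$ form a quasi-static sequence.
\end{lemma}

\begin{proof}
For \ref{Q2} use the radial barrier in $B_R(a)$ which equals $H+\eta$ on $\partial B_R(a)$ and vanishes in $B_{\rho(t)}(a)$. Here $\eta$ is small and $\rho$ is affine with $\rho(t_1)=\rho_0-\eta$. The ordering at time $t_1$ follows from the maximum principle. For pinning take $\dot\rho=-\eta$. The slope is below $q_+$, so $\ep_nV_\nn>0\geq g$, and we conclude by letting $\eta\to0$. For depinning take $\rho(t_2)=\rho_1$. Then $g(|\grad\varphi|)\leq-c<0$ and $|V_\nn|\leq R/t_*$, so $\varphi$ is an upper barrier for large $n$.

The proof of \ref{Q3} is the same, with the radial lower barrier in $B_{2\rho_1}(b)\setminus\ov B_R(b)$ which equals $H-\eta$ on $\partial B_R(b)$.

For \ref{Q1}, let $a\notin E_n(t)+B_\eta$. Use the radial function in $B_{\eta/2}(a)$ with boundary value $2\max F$, whose dry radius decreases from $\eta/4$ to $\eta/8$ during $[t,t']$. If $t'-t$ is small enough it is an upper barrier, and so $a\notin E_n(t')$.

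Next suppose that $A+B_\eta\subset W_n(t)$. Choose a smooth open set $O$ with $A\subset O\Subset A+B_{\eta/2}$, all of whose components meet $K$. Since the support of $v_n$ is bounded, finitely many sets $O$ suffice for all $A$. Take $\frac12\min F$ times the potential of $O+B_{s}$, where $s$ decreases from a small positive value to $0$ during $[t,t']$. If $t'-t$ is small enough this is a lower barrier, and so $A\subset W_n(t')$.
\end{proof}

\subsection{The viscous minimizing movements scheme}
Let $\theta=\delta/\ep$ and $\Omega^0=\Omega_0$. Given $\Omega^{k-1}$, define
\[Q_k(x)=\begin{cases}q_-^2-\theta^{-1}\dist(x,\partial\Omega^{k-1}),&x\in\Omega^{k-1},\\ q_+^2+\theta^{-1}\dist(x,\partial\Omega^{k-1}),&x\notin\Omega^{k-1}.\end{cases}\]
Up to an additive constant, \eqref{e.scheme} equals $F(k\delta)^2\capa(\Omega)+\int_\Omega Q_k$. To specify the minimizing set pointwise, let $v^k$ be any minimizer of
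\[\int|\grad w|^2+(Q_k)_+\one_{\{w>0\}}\,dx\quad\hbox{among }w\in H^1(\R^d)\hbox{ with }w=F(k\delta)\hbox{ on }K,\]
and put $\Omega^k=\Omega(v^k)\cup\{Q_k<0\}$. Minimizers exist by the direct method. By Lemma \ref{l.AC}, $v^k$ is a state and is harmonic in $\Omega^k\setminus K$. So $\Omega^k$ is bounded and open, $v^k=F(k\delta)h_{\Omega^k}$, and $\Omega^k$ minimizes \eqref{e.scheme}.

For $t\in[k\delta,(k+1)\delta)$ we set $v(t)=v^k$, $W(t)=\Omega^k$ and $E(t)=\ov{\Omega^k}$, with height $F(k\delta)$. The energy at this time is $\cJ_k(\Omega^k)$, where $\cJ_k(\Omega)=F(k\delta)^2\capa(\Omega)+|\Omega|$.

\begin{lemma}\label{l.scheme}
If $\ep_n\to0$ and $\theta_n\to0$, then the solutions of the scheme form a quasi-static sequence.
\end{lemma}

\begin{proof}
For \ref{Q1} take $\tau_n=\delta_n/2$, so that at most one step is involved. The set $\{Q_k<0\}$ contains the points of $\Omega^{k-1}$ at distance more than $\theta$ from its boundary. This gives the second inclusion. Suppose that $x\in\ov{\Omega^k}$ and $\dist(x,\Omega^{k-1})\geq\eta$. Then $Q_k\geq\eta/(2\theta)$ in $B_{\eta/2}(x)$, and the non-degeneracy in Lemma \ref{l.AC} gives $\max F\geq c\eta(\eta/\theta)^{1/2}$. This is false for small $\theta$, which proves the first inclusion.

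For \ref{Q2}, put $q=q_+$ and $\alpha=0$ in the pinning case. In the depinning case take $q<q_-$ close to $q_-$, and put $\alpha=q_-^2-q^2$. In both cases $H<q\Gamma(\cdot,R)$ on $[\rho_0-\eta,\rho_1]$ for some $\eta>0$. Let $\varrho_k=\dist(a,\Omega^k)$. We claim that, for $k\delta\in(t_1,t_2]$ and small $\theta$,
\begin{equation}\label{e.step}
\varrho_{k-1}\geq\rho_0\quad\Rightarrow\quad\varrho_k\geq\min\{\rho_1,\varrho_{k-1}+\alpha\theta\}.
\end{equation}
By \ref{Q1} we have $\varrho_k\geq\rho_0-\eta$. Suppose that \eqref{e.step} fails, and let $x\in\ov{\Omega^k}$ be nearest to $a$. In the pinning case $x\notin\ov{\Omega^{k-1}}$. In the depinning case $\dist(x,\R^d\setminus\Omega^{k-1})<\alpha\theta$. Either way $Q_k\geq q^2$ near $x$. So $x\in\partial\Omega(v^k)$, and $v^k$ is a $q$-subsolution at $x$. Lemma \ref{l.ball} gives $H\geq q\Gamma(\varrho_k,R)$, a contradiction.

This proves \eqref{e.step}, and with it pinning. There are at least $t_*/\delta-1$ steps in $(t_1,t_2]$, and $\alpha\theta(t_*/\delta-1)=\alpha(t_*-\delta)/\ep\to\infty$ in the depinning case. This proves depinning.

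For \ref{Q3}, put $q=q_-$ and $\alpha=0$ for pinning. For depinning take $q>q_+$ close to $q_+$, and put $\alpha=q^2-q_+^2$. Let $\varrho_k=\dist(b,\R^d\setminus\Omega^k)$, and suppose that \eqref{e.step} fails. Let $x\notin\Omega^k$ be nearest to $b$. Then $x\in\Omega^{k-1}$ in the first case, and $\dist(x,\Omega^{k-1})<\alpha\theta$ in the second. Either way $(Q_k)_+\leq q^2$ near $x$. The function $v^k$ is harmonic in $B_{\varrho_k}(b)$ and vanishes at $x$. Lemma \ref{l.ball} gives $H\leq q\Gamma(\varrho_k,R)$, a contradiction. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.viscosity}]
Part (i) follows from Lemmas \ref{l.flow} and \ref{l.scheme} and Corollary \ref{c.convergence}.

For (ii), write $F$ in place of $\lambda F$. The energy dissipated in step $k$ is $D_k=\cJ_k(\Omega^{k-1})-\cJ_k(\Omega^k)$. Let $\cJ^n(t)$ be the energy of the $n$th approximation at time $t$. Summing over $k\delta\in(s,t]$ gives
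\[\sum_kD_k=\cJ^n(s)-\cJ^n(t)+\sum_k\big(F(k\delta)^2-F((k-1)\delta)^2\big)\capa(\Omega^{k-1}).\]
The capacities are uniformly bounded by Theorem \ref{t.comparison}, and they converge at almost every time. So the last sum tends to $\int_s^t2F\dot F\cC=\int_s^t2\dot FP$. By (i) and Theorem \ref{t.energy},
\[\sum_kD_k\to\Var(u;[s,t])+\sum_{\tau\in S\cap(s,t)}\cD(\tau).\]

The viscous part of the dissipation is $D_k-\Diss(\Omega^{k-1},\Omega^k)$. By minimality it is at least the last term of \eqref{e.scheme}, and in particular it is nonnegative. By (i) and the triangle inequality, $\liminf\sum_k\Diss(\Omega^{k-1},\Omega^k)$ is at least the non-atomic part of $\Var(u;[s,t])$. Hence the upper limit of the viscous dissipation in $(s,t]$ is at most the sum of the drops of $\cJ(u)$ at the times in $S\cap(s,t)$. This holds for a dense set of $s$ and $t$, so every weak limit is concentrated on $S$.

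Finally, suppose that $F$ is strictly monotone, that $u_0$ has height $F(0)$, and that $\lambda u_0$ is stable for $\lambda$ near $1$. Then $u_{\lambda F}(0)=\lambda u_0$ has wet set $\Omega_0$. Let $t\in(0,T)$. By Remark \ref{r.monotone}, for $\lambda$ near $1$ we have $u_{\lambda F}(t)=u_F(F^{-1}(\lambda F(t)))$. So $m(\cdot,t)$ is continuous at $1$ unless $u_F$ jumps at $t$, and therefore $1\notin\Lambda$.
\end{proof}

\appendix

\section{Technical results}

\subsection{Lipschitz and gradient bounds}
The next two estimates go back to \cite{AC}. We include proofs for viscosity supersolutions.

\begin{lemma}\label{l.lipschitz}
There are $a_0,L>0$ such that every state $z$ which is a $q_+$-supersolution is $L$-Lipschitz and satisfies $K+B_{a_0}\subset\Omega(z)$.
\end{lemma}

\begin{proof}
Let $f$ be the height of $z$. Since $z\leq f$, it is superharmonic in $\Omega(z)$. Let $s=\dist(K,\partial\Omega(z))$. At a point of $\partial K$ which realizes this distance, take an interior tangent ball $B_R(b)\subset K$ of fixed radius. Lemma \ref{l.ball} in $B_{R+s}(b)$ gives $f\leq q_+\Gamma(R+s,R)$, and so $s\geq a_0$.

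Within distance $a_0/2$ of the free boundary, Lemma \ref{l.ball} and Harnack's inequality give $z\leq C\dist(\cdot,\partial\Omega(z))$. The Lipschitz bound now follows from the interior and boundary gradient estimates for harmonic functions.
\end{proof}

\begin{lemma}\label{l.gradient}
Given $L,q,\eta>0$ there is $s>0$ with the following property. Let $v$ be an $L$-Lipschitz $q$-supersolution in $B_1(x)$ which is harmonic in $\Omega(v)$. If $0<\dist(x,\{v=0\})\leq s$, then $|\grad v(x)|\leq q+\eta$.
\end{lemma}

\begin{proof}
Let $\ell$ be the limit, as $s\to0$, of the supremum of $|\grad v(x)|$ over all such $v$ and $x$. Suppose that $\ell>0$. Take an extremal sequence, and rescale around $x$ by the distance to the zero set. The limit $w$ is an entire $q$-supersolution, harmonic in $\Omega(w)\supset B_1$, with $|\grad w(0)|=\ell$. It is $\ell$-Lipschitz by the definition of $\ell$ and scale invariance.

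By the strong maximum principle $\grad w$ is constant on the component of $\Omega(w)$ which contains $B_1$. So $w$ is affine there, and this component is a half-space. The supersolution condition on its boundary gives $\ell\leq q$.
\end{proof}

\subsection{Minimizers with a weight}
We use the following standard facts. For regularity and non-degeneracy see \cite[Sections 2 and 3]{AC} or \cite[Chapters 3 and 4]{V}. For the passage from one-sided minimality to the viscosity conditions see \cite[Section 3]{FKPi}.

\begin{lemma}\label{l.AC}
Let $O\supset K$ be open, and let $Q\geq0$ be measurable and locally bounded. Suppose that $w\geq0$ equals $f>0$ on $K$, and minimizes $\int|\grad w|^2+Q\one_{\{w>0\}}$ under perturbations which vanish on $K$ and have compact support in $O$.
\begin{enumerate}[label=(\roman*)]
\item The function $w$ is continuous in $O$. In $O\setminus K$ it is locally Lipschitz and subharmonic, and it is harmonic in $\Omega(w)$ and in the interior of $\{Q=0\}$.
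\item It is a $q$-supersolution in each open subset of $O\setminus K$ where $Q\leq q^2$.
\item If $Q\geq q^2$ in $B_r(x)\subset O\setminus K$, then $w$ is a $q$-subsolution in $B_r(x)$. If also $x\in\ov{\Omega(w)}$, then $\sup_{B_r(x)}w\geq c(d)qr$.
\end{enumerate}
Subharmonicity, and (iii) for continuous $w$, use only minimality among competitors which lie below $w$.
\end{lemma}

\end{document}
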